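\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\desc}{\mathsf{desc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Fixed Points of $\ell_p$-Contractions in Polynomial Time,\\ Uniformly in the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate fixed points of $\ell_p$-non-expansive maps of the cube $[0,1]^d$ can be computed in polynomial time for each fixed $p$, including $p=\infty$. This paper treats the case where $p$ is not fixed, and may be exponentially large.

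We give one deterministic algorithm that finds an $\varepsilon$-approximate fixed point of any map that is $\ell_p$-non-expansive for some $p\in[12,\infty]$. The algorithm is not told $p$, and its running time is a polynomial in $d$ and $\log(1/\varepsilon)$ that does not depend on $p$. Together with the known algorithms for $p=1,\dots,11$, this gives a single polynomial bound for all $p\in\{1,2,3,\dots,\infty\}$.

The main tool is a probability distribution on a small box under which the displacements of the map cancel to high order. For moderate $p$ we use it to generate cutting planes, and for large $p$ to reduce to the case $p=\infty$.
\end{abstract}

\section{Introduction}

Banach's theorem~\cite{Banach} comes with an algorithm: iterate the map. For a contraction with factor $1-\gamma$, the number of iterations grows like $1/\gamma$. In applications such as simple stochastic games~\cite{Condon}, however, $\gamma$ is exponentially small. One therefore asks for a running time polynomial in $\log(1/\gamma)$. Equivalently, given a non-expansive map $f\colon[0,1]^d\to[0,1]^d$, one wants a point that $f$ moves by at most $\varepsilon$, in time polynomial in $d$ and $\log(1/\varepsilon)$. For the $\ell_p$ norms, this is one of the problems that motivated the classes $\mathsf{CLS}$~\cite{DP} and $\mathsf{UEOPL}$~\cite{FGMS}.

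For three decades, only the Euclidean case was known to be tractable~\cite{STW}. This changed in 2026. Daskalakis, Farina and Zhang~\cite{DFZ} gave an algorithm for even $p$, with running time polynomial in $d$, $\log(1/\varepsilon)$ and $p$. Polynomial algorithms followed for $p=\infty$~\cite{OpenAI,Fearnley}, for $p=1$~\cite{CD}, and for every fixed $p$~\cite{Fixed}.

These results leave open the problem in which the exponent belongs to the instance. If $p$ is written in binary, then a running time polynomial in $p$ is exponential. Nor can a large exponent simply be replaced by $\infty$. For example, if $v=(1,a)$ with $a=1-1/p$, then
\[
  x\mapsto \frac{x_1+a^{p-1}x_2}{1+a^p}\,v
\]
is $\ell_p$-non-expansive by H\"older's inequality, but expands $\ell_\infty$ distances by a factor $1+\Theta(1/p)$. Damping a map enough to absorb this expansion introduces an error of order $1/p$, which is too much when, say, $p=2^d$ and $\varepsilon=2^{-d^2}$. We show that the dependence on $p$ can be removed altogether.

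\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes $d$, a rational $\varepsilon\in(0,1]$ and an oracle for a map $f\colon[0,1]^d\to[0,1]^d$, runs in time polynomial in $d$ and $\log(1/\varepsilon)$, and has the following property. If $f$ is $\ell_p$-non-expansive for some $p\in[12,\infty]$, then the output $x$ satisfies $\norm{f(x)-x}_1\le\varepsilon$.
\end{theorem}

Here $p$ need not be an integer, or even rational. The $\ell_1$ norm dominates all other $\ell_p$ norms, so the conclusion also holds in the norm of the hypothesis.

\begin{corollary}\label{cor:integers}
Theorem~\ref{thm:main} also holds for $p\in\{1,\dots,11\}\cup[12,\infty]$. In particular, a single polynomial-time algorithm handles all $p\in\{1,2,3,\dots,\infty\}$.
\end{corollary}

\paragraph{Balanced distributions.}
If $z$ is the fixed point of an $\ell_p$-contraction $F$, then the displacement $x-F(x)$ has a positive inner product with the gradient of $\norm{x-z}_p^p$. The $i$-th coordinate of this gradient depends only on $x_i$, and is analytic away from $z_i$. On any box we can compute a distribution under which the displacements, tested against polynomials, cancel up to a force pushing outwards at one corner. If the box is thin and avoids $z$ in every coordinate, the same is true for the unknown gradient, up to an exponentially small error.

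\paragraph{Moderate exponents.}
When $p$ is at most linear in $d+\log(1/\varepsilon)$, we learn a polynomial approximation of the gradient by the ellipsoid method, taking the outward forces as cutting planes. A cut can be wrong when its box comes close to some $z_i$, and we cannot tell when this happens. We therefore keep all boxes apart in every coordinate. Then at most $d$ cuts are wrong, and a median over several runs removes their effect. Whenever a new box cannot be kept away from the old ones, we have located a coordinate of $z$.

\paragraph{Large exponents.}
For larger $p$, we take a box whose radius is slightly more than $1/p$ times its distance from $z$. On such a box, the gradient is close to a polynomial whose degree does not depend on $p$. The mean of a balanced distribution is then closer to $z$ than the centre of the box is, \emph{in the $\ell_\infty$ norm}. From these steps we assemble an $\ell_\infty$-non-expansive map and apply the algorithm of~\cite{OpenAI}. A result of that strength is unavoidable, since an $\ell_\infty$-contraction with factor $1-\gamma$ is $\ell_p$-non-expansive for all $p\ge(\ln d)/\gamma$.

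\paragraph{Contributions.}
The paper provides:
\begin{itemize}
\item an algorithm for real exponents $p\ge12$ of polynomial size, whose running time has a degree independent of $p$;
\item a polynomial-time reduction from all larger exponents to $p=\infty$;
\item as a consequence, what we believe is the first polynomial bound for $\ell_p$-contractions when the integer $p$ is given in binary, or is not given at all.
\end{itemize}

\paragraph{Overview.}
Section~\ref{sec:prelim} collects the tools we take from the literature. Section~\ref{sec:fixed} sets up the fixed point problem, and Section~\ref{sec:balanced} constructs balanced distributions. Moderate and large exponents are treated in Sections~\ref{sec:moderate} and~\ref{sec:large}, and combined in Section~\ref{sec:main}. Sections~\ref{sec:related} and~\ref{sec:conclusions} cover related work and open questions. Proofs of three auxiliary results are in the appendix.

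\section{Preliminaries on ellipsoids and approximation}
\label{sec:prelim}

Running times refer to Turing machines. An oracle for $f$ takes a rational point $x$ and an integer $s$, and returns a vector in $2^{-s}\Z^d$ within $2^{-s}$ of $f(x)$ in every coordinate. For a box $B$, the map $\clip_B$ is the coordinatewise projection onto $B$. It is non-expansive in every $\ell_p$ norm. We omit the subscript when $B=[0,1]^d$.

For an ellipsoid $E\subseteq\R^m$ with centre $o$ and a linear functional $\ell$, write $|\ell|_E=\max_{\theta\in E}\ell(\theta-o)$. The \emph{shallow cut} of $E$ by $\ell\ne0$ is the half-space
\[
  \Bigl\{\theta : \ell(\theta)\ge\ell(o)-\frac{|\ell|_E}{m+1}\Bigr\}.
\]

\begin{theorem}[Shallow-cut ellipsoid method {\cite[Section~3.3]{GLS}}]\label{thm:ellipsoid}
Let $m\ge2$ and $0<\sigma\le1\le W$. There is a deterministic procedure that repeatedly presents a rational ellipsoid and receives a non-zero rational functional. Each ellipsoid contains all points of $[-W,W]^m$ that lie in all earlier shallow cuts. After $O(m^4\log(mW/\sigma))$ steps, the volume is less than $\sigma^m$. The ellipsoids have encoding length polynomial in $m$ and $\log(W/\sigma)$, and each step takes polynomial time.
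\end{theorem}

The next lemma is a form of the \emph{ellipsoid against hope} method~\cite{PR,FP}.

\begin{lemma}\label{lem:eah}
Let $m\ge2$ and $0<\xi\le1$. Suppose a procedure assigns to every rational $q\in[-1,1]^m$ a rational $v\in[-4,4]^m$ with $\langle q,v\rangle\le\xi$. With a number of calls polynomial in $m$ and $\log(1/\xi)$, and one linear program, one can find a convex combination of the returned vectors of $\ell_1$ norm at most $2\xi$.
\end{lemma}

We also need a point near the centre of an ellipsoid that stays away from given hyperplanes. This is an algorithmic version of Bang's lemma~\cite{Bang}.

\begin{lemma}\label{lem:bang}
Given a rational ellipsoid $E\subseteq\R^m$ with centre $o$, and at most $N$ non-zero rational functionals, one can find in polynomial time a rational $\theta\in o+\frac1{2(m+1)}(E-o)$ such that $|\ell|_E\le16(m+1)N\,|\ell(\theta)|$ for each given $\ell$.
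\end{lemma}

The constants in the following theorem matter, since we apply it with $k$ close to $p$.

\begin{theorem}[Jackson {\cite[Section~4.6]{Cheney}}]\label{thm:jackson}
If $H\in C^k[-1,1]$ and $K>k$, there is a polynomial $h$ of degree at most $K$ with
\[
  \sup|H-h|\le\frac{(\pi/2)^k\,\sup|H^{(k)}|}{(K+1)K\cdots(K-k+2)}.
\]
\end{theorem}

Finally, we use OpenAI's algorithm~\cite{OpenAI} in the formulation of Fearnley~\cite[Sections~2 and~3]{Fearnley}.

\begin{theorem}[Hidden vectors]\label{thm:hidden}
Let $h\in\{1,\dots,G\}^e$ have even coordinates. Suppose an oracle returns, for each $y\in\{1,\dots,G\}^e$, a vector of signs. For every $j$ with $|y_j-h_j|=\norm{y-h}_\infty$, the $j$-th sign is $+$ if $y_j\le h_j$ and $-$ otherwise; the other signs are arbitrary. Then $h$ can be found deterministically in time polynomial in $e$ and $\log G$.
\end{theorem}

\begin{corollary}\label{cor:online}
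Let $B\subseteq[0,1]^e$ be a rational box and $\tau=2^{-s}$. Suppose that queries $y\in B$ are answered by rational points $\Phi(y)\in B$, chosen adaptively, subject only to $\Phi$ being $\ell_\infty$-non-expansive on the points queried. Then one can find, in polynomial time, a queried point $y$ with $\norm{\Phi(y)-y}_\infty<\tau$. Each coordinate of a query is an endpoint of a side of $B$ or a multiple of $2^{-2s-9}$.
\end{corollary}

\section{Fixed points}
\label{sec:fixed}

From now on $f$ is $\ell_p$-non-expansive. Put
\[
  n=d+\lceil\log_2(1/\varepsilon)\rceil+4,\qquad
  \gamma=2^{-n},\qquad
  F(x)=(1-\gamma)f(\clip\,x).
\]
The map $F\colon\R^d\to[0,1]^d$ is an $\ell_p$-contraction, so it has a unique fixed point $z\in[0,1]^d$. Let $r(x)=x-F(x)$, and note that $|r_i(x)|\le3$ on $[-2,3]^d$. For finite $p>1$, let
\[
  g(u)=\sgn(u)\,|u|^{p-1}.
\]

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
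\item If $\norm{x-z}_\infty\le\gamma$, then $\hat x=\clip\,x$ satisfies $\norm{f(\hat x)-\hat x}_1\le\varepsilon/8$.
\item If $1<p<\infty$, then for all $x\in\R^d$,
\begin{equation}\label{eq:lyapunov}
  \sum_{i}g(x_i-z_i)\,r_i(x)\ge\gamma\norm{x-z}_p^p.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In the $\ell_\infty$ norm, the vectors $f(\hat x)-f(z)$, $f(z)-z$ and $z-\hat x$ have length at most $d\gamma$, $\gamma$ and $\gamma$. Hence $\norm{f(\hat x)-\hat x}_1\le d(d+2)\gamma\le\varepsilon/8$, using $d(d+2)\le2^{d+1}$.

For the second statement, write $r(x)=(x-z)-(F(x)-z)$. The first term contributes $\norm{x-z}_p^p$ to the sum. By H\"older's inequality, the second subtracts at most $\norm{x-z}_p^{p-1}\norm{F(x)-z}_p\le(1-\gamma)\norm{x-z}_p^p$.
\end{proof}

Approximate fixed points can be recognised with one oracle call. It therefore suffices to compute a \emph{good list}, by which we mean a list of points of which at least one is within $\gamma$ of $z$ in the $\ell_\infty$ norm.

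\section{Balanced distributions}
\label{sec:balanced}

Fix a rational box $C=\prod_i[y_i-\rho_i,y_i+\rho_i]\subseteq[-2,3]^d$ such that $A=\{i:\rho_i>0\}$ is non-empty. For $x\in C$ and $i\in A$, let $t_i(x)=(x_i-y_i)/\rho_i\in[-1,1]$. The following lemma is a variant, with boundary terms, of the construction of separable expected fixed points in~\cite{DFZ}.

\begin{lemma}[Balancing]\label{lem:balance}
Given $C$, an integer $J\ge1$ and $\nu\in(0,1]$, one can compute a finitely supported probability distribution $\mu$ on $C$, and numbers $\alpha_i,\beta_i\ge0$ with $\alpha_i+\beta_i\le4$, such that
\begin{equation}\label{eq:balance}
  \bigl|\,\E_{x\sim\mu}[t_i(x)^j\,r_i(x)]-\alpha_i(-1)^j+\beta_i\,\bigr|\le\nu
  \qquad(i\in A,\ 0\le j\le J).
\end{equation}
The time is polynomial in $n$, $J$, $\log(1/\nu)$ and the encoding length of $C$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:eah} in $\R^{A\times\{0,\dots,J\}}$ with $\xi=\nu/(24d)$. For $x\in C$, let $v(x)$ have entries $t_i(x)^jr_i(x)$. For $i\in A$, let $a^i$ and $b^i$ have entries $-(-1)^j$ and $1$, respectively, at the positions $(i,j)$, and zero elsewhere.

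A vector $q$ defines polynomials $q_i(t)=\sum_jq_{ij}t^j$, and
\[
  \langle q,a^i\rangle=-q_i(-1),\qquad
  \langle q,b^i\rangle=q_i(1),\qquad
  \langle q,v(x)\rangle=\sum_{i\in A}q_i(t_i(x))\,r_i(x).
\]
If some $q_i(-1)>0$ we return $a^i$, and if some $q_i(1)<0$ we return $b^i$. Otherwise $q_i(-1)\le0\le q_i(1)$ for all $i\in A$. Since $q_i$ is $J^2$-Lipschitz on $[-1,1]$, bisection finds $x\in C$ with $|q_i(t_i(x))|\le\xi/(6d)$ for all $i\in A$. We return a dyadic vector within $\xi/2$ of $v(x)$ in the $\ell_1$ norm. In each case the inner product with $q$ is at most $\xi$.

Undoing the rounding, Lemma~\ref{lem:eah} gives a convex combination of vectors $v(x)$, $a^i$ and $b^i$ of $\ell_1$ norm at most $3\xi$. Let $\lambda$ be the total weight of the vectors $v(x)$. Summing the entries with $j=1$ gives $1-\lambda\le3d\lambda+3\xi$, so $\lambda\ge1/(8d)$. After dividing all weights by $\lambda$, we obtain $\mu$, $\alpha_i$ and $\beta_i$ satisfying~\eqref{eq:balance}. The case $j=1$ of~\eqref{eq:balance} gives $\alpha_i+\beta_i\le3+\nu\le4$.
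\end{proof}

We now pass from monomials to the function $g$. The computation in the next proposition does not involve $p$.

\begin{proposition}\label{prop:local}
Let $1<p<\infty$. Given $C$ and an integer $s\ge1$, one can compute a finitely supported probability distribution $\mu$ on $C$ and a vector $R\in[-4,4]^A$ such that
\[
  \E_{x\sim\mu}[g(x_i-z_i)\,r_i(x)]
  \le g(y_i-\rho_i\sgn R_i-z_i)\,R_i+2^{-s}\bigl(|y_i-z_i|+4\rho_i\bigr)^{p-1}
\]
for every $i\in A$ with $|y_i-z_i|\ge4\rho_i$. The time is polynomial in $n$, $s$ and the encoding length of $C$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:balance} with $J=s+3$ and $\nu=2^{-s-1}$, and put $R_i=\alpha_i-\beta_i$. Fix $i$ with $a=|y_i-z_i|\ge4\rho_i$. For $|t|\le2$, the binomial series gives
\[
  \varphi(t):=g(y_i-z_i+\rho_it)=\sum_{j\ge0}\varphi_jt^j,
  \qquad
  |\varphi_j|=a^{p-1}\Bigl|\binom{p-1}{j}\Bigr|\Bigl(\frac{\rho_i}{a}\Bigr)^j .
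\]
The number $|\binom{p-1}{j}|$ is at most the $j$-th Taylor coefficient of $(1-u)^{-(p-1)}$. Since $(1-u)^{-1}\le1+2u$ on $[0,\frac12]$, we get
\[
  \sum_j2^j|\varphi_j|\le a^{p-1}(1-2\rho_i/a)^{-(p-1)}\le(a+4\rho_i)^{p-1}.
\]
The left-hand side of~\eqref{eq:balance} is at most $\nu$ for $j\le J$, and at most $7$ for every $j$. As $\nu+7\cdot2^{-J-1}\le2^{-s}$, it follows that
\[
  \E_{x\sim\mu}[g(x_i-z_i)\,r_i(x)]\le\alpha_i\varphi(-1)-\beta_i\varphi(1)+2^{-s}(a+4\rho_i)^{p-1}.
\]
Finally,
\[
  \alpha_i\varphi(-1)-\beta_i\varphi(1)=R_i\,\varphi(-\sgn R_i)-\min\{\alpha_i,\beta_i\}\bigl(\varphi(1)-\varphi(-1)\bigr),
\]
and the subtracted term is non-negative because $\varphi$ is increasing.
\end{proof}

\section{Moderate exponents}
\label{sec:moderate}

This section proves the following.

\begin{proposition}\label{prop:moderate}
Let $12\le p\le288n$. Given the largest multiple $q$ of $\frac1{3n}$ with $q\le p-1$, one can compute a good list in time polynomial in $n$.
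\end{proposition}

The list includes the supports of all distributions that we compute. We may therefore assume that none of these supports has a point within $\gamma$ of $z$. Put $k=\lfloor q\rfloor-1$, so that
\[
  10\le k\le288n\qquad\text{and}\qquad k+1\le p-1<k+2.
\]

The algorithm maintains centres $c_i$ and widths $w_i=2^{-e_i}$ with $|z_i-c_i|\le w_i/2$. It starts from $c_i=\frac12$ and $w_i=1$. A coordinate is \emph{active} if $e_i<3n$. Each \emph{phase} halves the width of one active coordinate. After $3nd$ phases no coordinate is active, and adding $c$ makes the list good. It remains to implement a phase.

\subsection{The hidden gradient}

Let $A$ be the set of active coordinates. For $i\in A$ and $u\in[-1,1]$, define
\[
  \zeta_i=\frac{z_i-c_i}{w_i}\in[-\tfrac12,\tfrac12],\qquad
  \kappa_i=w_i^{p-1}2^{\lfloor e_iq\rfloor}\in[\tfrac14,1],\qquad
  H_i(u)=\kappa_i\,g(u-\zeta_i).
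\]
The increasing functions $H_i$ are unknown to the algorithm. Put $\delta=8^{-(k+1)}$. For $|v|\le\frac34$ and $0<\rho\le\frac18$,
\begin{equation}\label{eq:far}
  |v-\zeta_i|\ge\tfrac14
  \quad\Longrightarrow\quad
  |H_i(v)|\ge\delta\ \text{ and }\ |H_i(v\pm\rho)-H_i(v)|\ge\rho\delta .
\end{equation}
Indeed, $|H_i(v)|\ge4^{-(k+3)}\ge\delta$, and $H_i'\ge\kappa_i(p-1)8^{-(p-2)}\ge\delta$ on $[v-\rho,v+\rho]$.

\begin{lemma}\label{lem:cut}
Given rational $u\in[-\frac34,\frac34]^A$ and $\rho\in(0,\frac18]$, one can compute in polynomial time a vector $Q\in\Q^A$ with the following property. If $|u_i-\zeta_i|\ge4\rho$ for all $i\in A$, then
\[
  \sum_{i\in A}H_i(u_i-\rho\sgn Q_i)\,Q_i>0.
\]
\end{lemma}
\begin{proof}
For $i\in A$ let $y_i=c_i+w_iu_i$ and $\rho_i=w_i\rho$. For $i\notin A$ let $y_i=c_i$ and $\rho_i=0$. Then $|y_i-z_i|+4\rho_i\le2$ for all $i$, so the box lies in $[-2,3]^d$. Apply Proposition~\ref{prop:local} with $s=(k+5)(n+1)$, and put $Q_i=2^{-\lfloor e_iq\rfloor}R_i$. For $i\in A$ this gives
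\[
  \E_{x\sim\mu}[g(x_i-z_i)\,r_i(x)]\le H_i(u_i-\rho\sgn Q_i)\,Q_i+\gamma^{k+5}.
\]
For $i\notin A$, the same expectation is at most $3\gamma^{3(p-1)}\le\gamma^{k+5}$. By~\eqref{eq:lyapunov} and our assumption on the support of $\mu$, the $d$ expectations sum to at least $\gamma^{p+1}\ge\gamma^{k+4}>d\gamma^{k+5}$.
\end{proof}

We approximate each $H_i$ by a polynomial. Let $M\ge\max\{n,128\}$ be a power of two, to be chosen below, and put
\[
  K=k+2(k+2)M,\qquad m=|A|(K+1),\qquad D=m+1,\qquad\eta=2M^{-k}.
\]
A vector $\theta\in\R^m$ defines polynomials $h_i^\theta=\sum_{j=0}^K\theta_{ij}T_j$, where $T_j$ is the $j$-th Chebyshev polynomial. Let
\[
  \Theta=\{\theta : |h_i^\theta-H_i|\le\eta\text{ on }[-1,1]\text{ for all }i\in A\}.
\]

\begin{lemma}\label{lem:theta}
The set $\Theta$ contains a cube of side $\sigma=\eta/(K+1)$, and is contained in $[-W,W]^m$ for $W=2^{k+1}$. If $\theta\in[-W,W]^m$, then each $h_i^\theta$ is $\Lambda$-Lipschitz on $[-1,1]$, where $\Lambda=WK^3$.
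\end{lemma}
\begin{proof}
We have $H_i\in C^k[-1,1]$ and $|H_i^{(k)}|\le\frac94(k+2)^k$. Theorem~\ref{thm:jackson} gives an approximation of degree at most $K$ with error at most $\frac94(\pi/4)^kM^{-k}\le\eta/2$. Since $|T_j|\le1$, each of its coefficients may be changed by $\sigma/2$ without leaving $\Theta$.

If $\theta\in\Theta$, then $|h_i^\theta|\le(3/2)^{k+2}+\eta\le2^k$, and a Chebyshev coefficient is at most twice the supremum norm. The last statement follows from $|T_j'|\le j^2$.
\end{proof}

Let $S$ be the number of steps in Theorem~\ref{thm:ellipsoid} for these values of $m$, $\sigma$ and $W$. Put
\[
  N=4d^3S\qquad\text{and}\qquad\rho=20D\eta/\delta.
\]
We choose $M$ so that
\begin{equation}\label{eq:choice}
  300\,DN\Lambda\rho<\delta .
\end{equation}
To see that this is possible, note that $K=O(nM)$, $D=O(n^2M)$, $S=O(n^9M^4\log M)$ and $N=O(n^{12}M^4\log M)$, with absolute constants. The ratio of the two sides of~\eqref{eq:choice} is therefore
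\[
  6000\,D^2N\Lambda\eta\,\delta^{-2}
  =O\bigl(n^{19}M^9\log M\cdot(128/M)^k\bigr)
  =O\Bigl(\frac{n^{19}\log M}{M}\Bigr),
\]
where the last step uses $k\ge10$. So some $M=O(n^{20})$ works for all $k$ at once. Condition~\eqref{eq:choice} also gives $\rho\le\frac18$ and $\eta\le\Lambda\rho<\delta$.

\subsection{Keeping the boxes apart}

A phase consists of $4d^2$ \emph{runs}. Each run starts the ellipsoid method afresh and performs at most $S$ steps. It may stop earlier by \emph{reporting} a pair $(i,v)$ with $i\in A$. The report is \emph{true} if $|v-\zeta_i|<\frac14$.

The runs of a phase share finite sets $V_i\subseteq[-\frac34,\frac34]$ for $i\in A$, which are empty when the phase begins. Each step adds at most one point to each $V_i$, so their total size never exceeds $N$. A step with current ellipsoid $E$ proceeds as follows, and ends as soon as it cuts or reports.

\begin{enumerate}
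\item Obtain $\theta$ from Lemma~\ref{lem:bang}, applied to the functionals $\theta'\mapsto h_i^{\theta'}(v)$ for $i\in A$ and $v\in V_i$.
\item If $\theta$ violates one of the linear constraints $-W\le\theta_{ij}\le W$ or $h_i^\theta(-\frac34)\le0\le h_i^\theta(\frac34)$, cut with that constraint.
\item If $|h_i^\theta(v)|\le9\Lambda\rho$ for some $i\in A$ and $v\in V_i$, report $(i,v)$.
\item By bisection, find for each $i\in A$ a point $u_i\in[-\frac34,\frac34]$ with $|h_i^\theta(u_i)|\le\eta$.
\item For each $i\in A$, consider the two functionals
\[
  \theta'\mapsto h_i^{\theta'}(u_i+\rho)-h_i^{\theta'}(u_i),
  \qquad
  \theta'\mapsto h_i^{\theta'}(u_i)-h_i^{\theta'}(u_i-\rho).
\]
If one of them, say $\ell$, has $\ell(\theta)\le2\eta$, then cut with $\ell$ if $|\ell|_E\ge8D\eta$, and report $(i,u_i)$ otherwise.
\item Add $u_i$ to $V_i$ for each $i\in A$. Compute $Q$ by Lemma~\ref{lem:cut}, and cut with
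\[
  \ell(\theta')=\sum_{i\in A}h_i^{\theta'}(u_i-\rho\sgn Q_i)\,Q_i .
\]
If this functional is zero, abandon the run.
\end{enumerate}

Call a run \emph{spoiled} if it ever reaches item~6 with $|u_i-\zeta_i|<4\rho$ for some $i\in A$.

\begin{lemma}\label{lem:spoiled}
At most $d$ runs of a phase are spoiled.
\end{lemma}
\begin{proof}
When item~6 is reached, $h_i^\theta$ is $\Lambda$-Lipschitz by item~2. By items~3 and~4, every $v$ already in $V_i$ satisfies
\[
  |h_i^\theta(v)-h_i^\theta(u_i)|>9\Lambda\rho-\eta\ge8\Lambda\rho,
\]
and so $|v-u_i|>8\rho$. This holds whether or not the earlier cuts were correct. Hence, for each $i$, at most one of the points added to $V_i$ is within $4\rho$ of $\zeta_i$.
\end{proof}

\begin{lemma}\label{lem:report}
A run that is not spoiled ends with a true report.
\end{lemma}
\begin{proof}
We first show that every cut retains $\Theta$. By item~1, we have $\ell(\theta)\ge\ell(o)-|\ell|_E/(2D)$ for every $\ell$, where $o$ is the centre of $E$. It thus suffices to check that the functional $\ell$ used in a cut satisfies
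\begin{equation}\label{eq:valid}
  \ell(\theta^*)\ge\ell(\theta)-\frac{|\ell|_E}{2D}\qquad\text{for all }\theta^*\in\Theta .
\end{equation}

In item~2, $\theta^*$ satisfies the constraint that $\theta$ violates. This follows from Lemma~\ref{lem:theta}, from~\eqref{eq:far} at $v=\pm\frac34$, and from $\eta<\delta$.

In item~5, monotonicity of $H_i$ gives $\ell(\theta^*)\ge-2\eta\ge\ell(\theta)-4\eta$, and $4\eta\le|\ell|_E/(2D)$.

In item~6, items~4 and~5 guarantee $h_i^\theta(u_i-\rho)<-\eta$ and $h_i^\theta(u_i+\rho)>\eta$. Hence $\ell(\theta)\le-\eta\norm Q_1$. Since the run is not spoiled, Lemma~\ref{lem:cut} gives $\ell(\theta^*)>-\eta\norm Q_1$. So~\eqref{eq:valid} holds and $\ell\ne0$.

All ellipsoids of the run therefore contain $\Theta$, which has volume at least $\sigma^m$. The run cannot make $S$ cuts and is not abandoned, so it reports. Fix $\theta^*\in\Theta$. As $\theta$ and $\theta^*$ both lie in $E$, we have $|\ell(\theta^*)-\ell(\theta)|\le2|\ell|_E$ for every $\ell$.

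Suppose the report is made in item~3, and let $\ell(\theta')=h_i^{\theta'}(v)$. By Lemma~\ref{lem:bang} and~\eqref{eq:choice},
\[
  |H_i(v)|\le\eta+|\ell(\theta)|+2|\ell|_E\le\eta+33DN\cdot9\Lambda\rho<\delta .
\]
Suppose instead that it is made in item~5. Then the corresponding increment of $H_i$ is non-negative and at most
\[
  2\eta+\ell(\theta)+2|\ell|_E<4\eta+16D\eta\le\rho\delta .
\]
In both cases the report is true by~\eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moderate}]
By Lemmas~\ref{lem:spoiled} and~\ref{lem:report}, a phase produces at least $4d^2-d\ge2d^2+1$ reports, of which at most $d$ are false. Choose $2d+1$ reports on the same coordinate $i$, and let $v$ be the median of their values. A majority of these values is within $\frac14$ of $\zeta_i$, and hence so is $v$. We may thus replace $c_i$ by $c_i+w_iv$ and $w_i$ by $w_i/2$, which completes the phase.

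The numbers of phases, runs and steps are polynomial in $n$. Each $u_i$ results from $O(\log(\Lambda/\eta))$ bisections, so the $u_i$ and the centres $c_i$ are dyadic numbers of polynomial length. The ellipsoids have polynomial encoding length by Theorem~\ref{thm:ellipsoid}. Each step therefore takes polynomial time.
\end{proof}

\section{Large exponents}
\label{sec:large}

We now turn to $p\ge288n$. Put $\tau=\gamma^3$.

\begin{definition}[Descent oracle]
A \emph{descent oracle} takes a rational point $y\in[0,1]^d$ and a rational $T\in[\gamma,1]$, and returns a point $\desc(y,T)\in\tau\Z^d$ such that
\[
  \tfrac14T\le\norm{y-z}_\infty\le T
  \quad\Longrightarrow\quad
  \norm{\desc(y,T)-z}_\infty\le\norm{y-z}_\infty-\tau .
\]
\end{definition}

The \emph{magnitude} of $p$ is $\infty$ if $p\ge2^{2n}$. Otherwise it is the power of two $b$ with $b\le p<2b$.

\begin{lemma}\label{lem:descent}
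Let $288n\le p\le\infty$. Given the magnitude of $p$, a descent oracle can be implemented in time polynomial in $n$ and the encoding length of its arguments.
\end{lemma}
\begin{proof}
Let $t=\norm{y-z}_\infty\in[T/4,T]$. We exhibit a point within $t-2\tau$ of $z$. The oracle returns a point of $\tau\Z^d$ within $\tau$ of it.

If $p\ge2^{2n}$, then $d^{1/p}\le2^{n/p}\le1+n/p\le1+\gamma/2$. The point $F(y)$ will do, because
\[
  \norm{F(y)-z}_\infty\le(1-\gamma)d^{1/p}t\le t-\gamma t/2\le t-\gamma^2/8\le t-2\tau .
\]

Otherwise the magnitude $b$ satisfies $144n\le b\le2^{2n}$. Put $\rho=6nT/b$, so that $6\rho\le T/4\le t$. Apply Proposition~\ref{prop:local} with $s=420n$ to the box with centre $y$ and all radii equal to $\rho$. We claim that, for every $i$,
\begin{equation}\label{eq:term}
  \E_{x\sim\mu}[g(x_i-z_i)\,r_i(x)]\le5(t-\rho)^{p-1}.
\end{equation}
If $|y_i-z_i|<4\rho$, the left-hand side is at most $3(5\rho)^{p-1}\le3(t-\rho)^{p-1}$. If $|y_i-z_i|\ge4\rho$, we use the bound of Proposition~\ref{prop:local}. Its first term is positive only when $R_i$ has the sign of $y_i-z_i$. In that case $|y_i-\rho\sgn R_i-z_i|=|y_i-z_i|-\rho$, so this term is at most $4(t-\rho)^{p-1}$. Its second term is at most $(t-\rho)^{p-1}$, since
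\[
  \Bigl(\frac{t+4\rho}{t-\rho}\Bigr)^{p-1}
  \le\Bigl(1+\frac{6\rho}{t}\Bigr)^{2b}
  \le\Bigl(1+\frac{144n}{b}\Bigr)^{2b}
  \le e^{288n}\le2^s .
\]
This proves~\eqref{eq:term}.

Let $\bar x$ be the mean of $\mu$. By convexity, \eqref{eq:lyapunov} and~\eqref{eq:term},
\[
  \norm{\bar x-z}_\infty^p\le\E_{x\sim\mu}\norm{x-z}_p^p
  \le\frac{5d}{\gamma}(t-\rho)^{p-1}\le2^{3n}(t-\rho)^p .
\]
The last step uses $t-\rho\ge\gamma/5$ and $25d\le2^n$. Since $2^{3n/p}\le1+3n/b$, taking $p$-th roots gives
\[
  \norm{\bar x-z}_\infty\le t-\rho+\frac{3nT}{b}=t-\frac{3nT}{b}\le t-2\tau .\qedhere
\]
\end{proof}

Two obstacles prevent us from handing $\desc$ directly to the $\ell_\infty$ algorithm. It needs an estimate of the distance to $z$, and it need not be non-expansive. We remove the first by restricting to a slice of the search box, on which the distance is known whenever the answer matters. We remove the second by adjusting each answer to fit the earlier ones.

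\begin{proposition}\label{prop:large}
Given a descent oracle, a point within $\gamma$ of $z$ in the $\ell_\infty$ norm can be computed in time polynomial in $n$.
\end{proposition}
\begin{proof}
We maintain a box $B=\prod_jB_j\subseteq[0,1]^d$ containing $z$, starting from the whole cube. Let $B_i$ be a longest side, with length $T$ and midpoint $a$. If $T\le\gamma$ we are done. Otherwise we compute a sign that agrees with $\sgn(z_i-a)$ whenever $|z_i-a|\ge T/4$, and discard the quarter of $B_i$ at the opposite end. If $|z_i-a|<T/4$, either end can safely be discarded. The process stops after $O(dn)$ rounds, and all endpoints are dyadic numbers with $O(n)$ bits.

To compute the sign, consider the slice $B'=\{y\in B:y_i=a\}$. We apply Corollary~\ref{cor:online} to a map $\Phi\colon B'\to B'$ that is built as the queries arrive. For a query $y$ and $j\ne i$, let
\[
  I_j(y)=B_j\cap\bigcap_{y'}\bigl[\Phi_j(y')-\norm{y-y'}_\infty,\ \Phi_j(y')+\norm{y-y'}_\infty\bigr],
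\]
where $y'$ ranges over the earlier queries. By induction, $\Phi$ is non-expansive on these queries and takes values in $B'$. So the intervals above meet pairwise, and $I_j(y)$ is non-empty. Let $\Phi_j(y)$ be the point of $I_j(y)$ nearest to $\desc(y,T)_j$, and let $\Phi_i(y)=a$. This keeps $\Phi$ non-expansive, and all values lie on a fixed dyadic grid with $O(n)$ bits. Corollary~\ref{cor:online} yields $y\in B'$ with $\norm{\Phi(y)-y}_\infty<\tau$. We return the sign of $\desc(y,T)_i-a$, with zero counted as positive.

Suppose that $|z_i-a|\ge T/4$. Then every $y\in B'$ has $t(y):=\norm{y-z}_\infty\in[T/4,T]$, so the guarantee of the descent oracle applies throughout the slice. We show by induction that all queries satisfy
\begin{equation}\label{eq:invariant}
  |\Phi_j(y)-z_j|\le t(y)-\tau\qquad(j\ne i).
\end{equation}
Let $L$ be the closed interval with centre $z_j$ and radius $t(y)-\tau\ge0$. It meets $B_j$, as both contain $z_j$. It also meets the interval belonging to each earlier query $y'$, because
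\[
  |\Phi_j(y')-z_j|\le t(y')-\tau\le\norm{y-y'}_\infty+t(y)-\tau .
\]
Hence $L$ meets $I_j(y)$. Since $\desc(y,T)_j\in L$, the point of $I_j(y)$ nearest to it also lies in $L$. This proves~\eqref{eq:invariant}.

At the final point $y$, the invariant gives $|y_j-z_j|<t(y)$ for all $j\ne i$. Therefore $t(y)=|a-z_i|$, and so $|\desc(y,T)_i-z_i|<|a-z_i|$. The returned sign is that of $z_i-a$, as required.
\end{proof}

\section{Combining the algorithms}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Proposition~\ref{prop:moderate} for each of the $O(n^2)$ possible values of $q$. Run the algorithm of Proposition~\ref{prop:large}, with the oracle of Lemma~\ref{lem:descent}, for each of the $O(n)$ possible magnitudes. Stop any computation that exceeds its polynomial time bound. One of the guesses is correct, so the points collected form a good list.

Clip each point to the cube, and estimate $\norm{f(x)-x}_1$ within $\varepsilon/4$. Return a point whose estimate is at most $\varepsilon/2$. Such a point exists by Lemma~\ref{lem:basic}, and any such point satisfies the conclusion.
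\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integers}]
We use the following result of~\cite{Fixed}. For each fixed $p\ge1$, there is a deterministic algorithm that, given an $\ell_p$-non-expansive $f\colon[0,1]^d\to[0,1]^d$, finds $x$ with $\norm{f(x)-x}_p\le\varepsilon'$ in time polynomial in $d$ and $\log(1/\varepsilon')$. Run these algorithms for $p=1,\dots,11$ with $\varepsilon'=\varepsilon/(8d)$, each within its time bound, and add their outputs to the list above.
\end{proof}

If $f$ is an $\ell_p$-contraction with factor $\lambda<1$ and fixed point $x^*$, then $\norm{x-x^*}_p\le\norm{f(x)-x}_1/(1-\lambda)$. For the same exponents, $x^*$ itself can thus be approximated within $\varepsilon$ in time polynomial in $d$, $\log(1/\varepsilon)$ and $\log(1/(1-\lambda))$.

\section{Related work}
\label{sec:related}

The work closest to ours in method is that of Daskalakis, Farina and Zhang~\cite{DFZ}. They strengthen the expected fixed points of Zhang et al.~\cite{ZAFS} by testing displacements against a finite-dimensional space of vector fields. For even $p$, the gradient of $\norm{x-z}_p^p$ lies in such a space, of dimension about $dp$. They also observe that, on the cube, separable test fields can be handled one coordinate at a time. Lemma~\ref{lem:balance} is essentially their argument. We apply it on small boxes, where the degree needed does not grow with $p$. Unlike ours, their theorem covers arbitrary convex domains.

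Chen and Daskalakis~\cite{CD} solve the case $p=1$ using expected fixed points with concentrated support. They note that such a distribution certifies closeness to the fixed point unless its bounding box contains one of the fixed point's coordinates. The same exception appears in Proposition~\ref{prop:local}. They turn it into progress by exponential weights, whereas we bound the number of times it can occur. They also announce an algorithm for each fixed $1<p<\infty$, and point to concurrent work of Kim and Fan.

Polynomial time for every fixed exponent is established in~\cite{Fixed}. We claim nothing new for any single value of $p$, and use that result only for the eleven exponents in Corollary~\ref{cor:integers}. Polynomial bounds on the number of \emph{queries} were obtained earlier, for $p=\infty$ by Chen, Li and Yannakakis~\cite{CLY} and for all $p$ by Haslebacher et al.~\cite{HLSW}. Those algorithms compute centerpoints, for which no efficient method is known. For general metrics the problem is $\mathsf{CLS}$-complete~\cite{DTZ}.

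Section~\ref{sec:large} relies on OpenAI's $\ell_\infty$ algorithm~\cite{OpenAI,Fearnley} as a black box. Solving a slice in order to decide one coordinate is the basis of the recursive algorithms of Shellman and Sikorski~\cite{SS} and Fearnley et al.~\cite{FGMS}. Here the slice fixes the scale, and there is no recursion. The intervals $I_j(y)$ are those of McShane's extension theorem~\cite{McShane}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that approximate fixed points of $\ell_p$-non-expansive maps of the cube can be found within one polynomial time bound for all integer exponents, all real exponents from $12$ upwards, and $p=\infty$. The degree of the polynomial is very large, and we have not tried to reduce it.

The threshold $12$ comes from comparing the rate in Jackson's theorem with the number of steps of the ellipsoid method. A faster cutting-plane method should lower it. The argument does need the gradient to be smooth, however, and we do not obtain a uniform bound for real exponents tending to $1$.

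Two further questions remain. Our proofs use the product structure of the domain, and we do not know whether the result extends to general convex sets. They also rely on the promise that $f$ is non-expansive: when the promise fails, the algorithm does not necessarily find a pair of points that violates it.

\appendix

\section{Omitted proofs of Section~\ref{sec:prelim}}

\subsection*{Proof of Lemma~\ref{lem:eah}}

Run the procedure of Theorem~\ref{thm:ellipsoid} with $W=1$ and $\sigma=\xi/(4m)$. If the centre lies outside $[-1,1]^m$, cut with a violated bound. Otherwise call the given procedure at the centre, and cut with $\langle\cdot,v\rangle$ for the returned $v$. If $v=0$, we are done at once.

Let $V$ be the set of returned vectors. Every $q\in[-1,1]^m$ with $\langle q,v\rangle\ge\xi$ for all $v\in V$ lies in all cuts, so these points form a set of volume less than $\sigma^m$. In particular, $V$ is non-empty.

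Suppose that every convex combination of $V$ had $\ell_1$ norm greater than $2\xi$. By the minimax theorem, some $q^\circ\in[-1,1]^m$ would satisfy $\langle q^\circ,v\rangle>2\xi$ for all $v\in V$. Every $q\in[-1,1]^m$ with $\norm{q-q^\circ}_\infty\le\sigma$ would then satisfy $\langle q,v\rangle\ge\xi$ for all $v\in V$. These points have volume at least $\sigma^m$, a contradiction. So the required combination exists, and linear programming finds it.\qed

\subsection*{Proof of Lemma~\ref{lem:bang}}

Write $E=\{o+P^{1/2}x:\norm x_2\le1\}$ with $P$ rational and positive definite. Identify functionals with vectors, so that $|\ell|_E^2=\ell^\top P\ell$. For each given $\ell_j$, choose a rational $\omega_j$ with $|\ell_j|_E\le\omega_j\le2|\ell_j|_E$. Put
\[
  t=\frac1{2(m+1)N},\qquad
  a_j=\frac{\ell_j(o)}{\omega_j},\qquad
  \Gamma_{ij}=\frac{\ell_i^\top P\ell_j}{\omega_i\omega_j}.
\]
The matrix $\Gamma$ is positive semidefinite, with $|\Gamma_{ij}|\le1$ and $\Gamma_{jj}\ge\frac14$. For a vector $\chi$ of signs $\pm1$, let
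\[
  \theta=o+t\sum_j\chi_j\,\frac{P\ell_j}{\omega_j}.
\]
Each $P\ell_j/\omega_j$ lies in $E-o$, so $\theta\in o+\frac1{2(m+1)}(E-o)$. Moreover, $\ell_j(\theta)/\omega_j=a_j+t(\Gamma\chi)_j$.

Start with signs satisfying $\chi_ja_j\ge0$. While some $j$ has $\chi_j(a_j+t(\Gamma\chi)_j)<t/8$, flip $\chi_j$. A flip changes the quantity $2\langle a,\chi\rangle+t\chi^\top\Gamma\chi$ by
\[
  -4\chi_j\bigl(a_j+t(\Gamma\chi)_j\bigr)+4t\Gamma_{jj}\ge t/2 .
\]
This quantity starts at no less than $2\norm a_1$ and never exceeds $2\norm a_1+tN^2$. There are thus at most $2N^2$ flips. At the end, $|\ell_j(\theta)|\ge t\omega_j/8\ge|\ell_j|_E/(16(m+1)N)$ for all $j$.\qed

\subsection*{Proof of Corollary~\ref{cor:online}}

Assume first that $\Phi$ is a fixed non-expansive self-map of $B$. All norms below are $\ell_\infty$ norms. Put $\beta=\tau/8$ and $\Delta=\beta\tau/64=2^{-2s-9}$. The map $\Psi(y)=(1-\beta)\Phi(\clip_B\,y)$ is a contraction of $\R^e$, with a fixed point $y^*\in[0,1]^e$. Choose $h\in2\Delta\Z^e\cap[0,1]^e$ with $\norm{h-y^*}\le\Delta$.

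Run the algorithm of Theorem~\ref{thm:hidden} on the grid $\{-\Delta,0,\Delta,\dots,1\}^e$, in which $h$ has even indices. Answer a query $y$ with the signs of $\Psi(y)-y$, and stop as soon as $\norm{\Psi(y)-y}\le\tau/8$.

A query at which we do not stop has $\norm{y-y^*}\ge\tau/16$, so $\beta\norm{y-y^*}\ge4\Delta$. If $|y_j-h_j|=\norm{y-h}$, then
\[
  |y_j-y_j^*|\ge\norm{y-y^*}-2\Delta>(1-\beta)\norm{y-y^*}\ge|\Psi_j(y)-y_j^*| .
\]
Hence $\Psi_j(y)-y_j$ has the sign of $y^*_j-y_j$. This is also the sign of $h_j-y_j$, since $|y_j-y_j^*|>\Delta$. All answers are therefore admissible. If we never stop, the algorithm outputs $h$. We query this point too, and it satisfies $\norm{\Psi(h)-h}\le2\Delta\le\tau/8$.

In either case we have a point $y$ with $\norm{\Psi(y)-y}\le\tau/8$. Let $\hat y=\clip_B\,y$. As $\Phi(\hat y)\in B$,
\[
  \norm{\Phi(\hat y)-\hat y}\le\norm{\Phi(\hat y)-y}\le\beta+\tau/8<\tau .
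\]

Now let the answers be chosen adaptively, and run the same algorithm up to its time bound. By McShane's theorem~\cite{McShane} in each coordinate, followed by $\clip_B$, the finitely many answers extend to a non-expansive self-map of $B$. The execution coincides with the execution on that map, and so it succeeds.\qed

\end{document}
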